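\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate,url,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}

\title{Multicolor Sunflowers with Many Petals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alweiss showed that the multicolor and ordinary sunflower problems, for $k$ petals and sets of size $w$, have the same answer up to a factor $\gamma_k^w$, and asked for the best constant. We prove that $\gamma_k=2^{k^{1+o(1)}}$, so the two problems are far apart when there are many petals. For fixed $w\ge4$, the ordinary answer has order $k^w$, while the multicolor answer has order $k^{\lfloor (w+1)^2/4\rfloor}$, exactly if the kernels are distinct and up to one factor of $k$ in general. For large $w$, the base of the exponential in the multicolor problem is at least $2^{k-1}$. In particular, no argument that extends to the multicolor setting can prove the sunflower conjecture with a base that is subexponential in $k$.
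\end{abstract}

\section{Introduction}
\label{s1}

\subsection{Background and Main Result}

A $k$-tuple of sets is a \emph{sunflower} if all of its pairwise intersections are equal. The common intersection is the \emph{kernel}, and removing it from the $k$ sets leaves the \emph{petals}. Throughout, $k\ge3$. Let $f_k(w)$ be the least $N$ such that any $N$ distinct sets of size at most $w$ include $k$ distinct sets forming a sunflower. Erd\H{o}s and Rado \cite{er} proved that
\begin{equation}
\label{eq:er}
(k-1)^w<f_k(w)\le w!\,(k-1)^w+1,
\end{equation}
and conjectured that $f_k(w)\le C_k^w$. After the breakthrough of Alweiss, Lovett, Wu, and Zhang \cite{alwz}, refinements culminating in the work of Bell, Chueluecha, and Warnke \cite{bcw} gave $f_k(w)\le(Ck\log w)^w$ for $w\ge2$, with $C$ absolute. Recently Buci\'c, He, and Lee \cite{bhl} proved the related Erd\H{o}s--Szemer\'edi conjecture, and OpenAI \cite{openai} announced a proof of the Erd\H{o}s--Rado conjecture. We make no use of that announcement.

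Rank arguments for sunflowers and cap sets typically prove a stronger, \emph{multicolor} statement. Such statements go back to Alon, Shpilka, and Umans \cite{asu}. For cap sets, Kleinberg, Sawin, and Speyer \cite{kss} showed that the polynomial method finds the true multicolor growth rate. The multicolor problem thus marks the limit of a large class of proofs. Its Erd\H{o}s--Rado version was studied by Alweiss \cite{blowups}.

\begin{definition}
A \emph{$(k,w)$-system} is a list of $k$-tuples $(S_i^1,\dots,S_i^k)$, $i\in I$, of sets of size at most $w$, such that $(S_{i_1}^1,\dots,S_{i_k}^k)$ is a sunflower if and only if $i_1=\dots=i_k$. We call $j$ the \emph{color} of $S_i^j$. We write $K_i$ for the kernel of the $i$th tuple and $P_i^j=S_i^j\setminus K_i$ for its petals. Let $m_k(w)$ be the largest possible $|I|$, and let $m_k^*(w)$ be the largest possible $|I|$ when the kernels $K_i$ are distinct.
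\end{definition}

Pad a sunflower-free family with new elements until it is $w$-uniform, and repeat each set $k$ times. This shows that $m_k(w)\ge m_k^*(w)\ge f_k(w)-1$. Conversely, Alweiss \cite[Section 3]{blowups} proved that $m_k(w)\le(2(ek)^k+o_w(1))^wf_k(w)$, and asked how far the constant can be reduced.

For fixed $w$, the order of $f_k(w)$ is $k^w$ by \eqref{eq:er}. Our main result is that the multicolor exponent is quadratic in $w$. Set
\[
\alpha(w)=\left\lfloor\frac{(w+1)^2}{4}\right\rfloor .
\]

\begin{theorem}
\label{thm:main}
For all $k\ge3$ and $w\ge4$,
\[
\left\lfloor\frac{k}{3w}\right\rfloor^{\alpha(w)}\le m_k^*(w)\le(4w^3k)^{\alpha(w)}
\qquad\text{and}\qquad
m_k(w)\le k\,(4w^3k)^{\alpha(w)} .
\]
\end{theorem}

Thus $m_k^*(w)=\Theta_w(k^{\alpha(w)})$. Moreover $m_k(w)=k^{(1/4+o(1))w^2}$ whenever $w\to\infty$ and $w=k^{o(1)}$.

This paper gives no new bound on $f_k(w)$, and it does not decide whether $f_k(w)\le(Ck)^w$ for an absolute constant $C$. It shows that the multicolor form of that statement is false, and it measures by how much.

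\subsection{Proof Outline}

The constructions rest on one observation. If two sets of a sunflower share an element, then all $k$ of them do. We can therefore store a label in a single kernel element and use the petals only to force \emph{some two} colors to agree on it. The kernel spreads the agreement to the other colors at no cost. Different groups of colors can check different labels at the same time. With kernels of size $s$ and petals of size $r$, we can check $s$ labels, each taking about $k^{r+1}$ values. Maximizing $s(r+1)$ subject to $s+r=w$ gives $\alpha(w)$.

For the upper bound, we show that only $O_w(k^{r+1})$ of the kernels can be pairwise disjoint, and then run the Erd\H{o}s--Rado recursion on the kernel.

Both steps are closely related to rainbow matchings in hypergraphs. Pohoata, Sauermann, and Zakharov \cite{psz} showed that, for fixed $r\ge3$, the largest number of $r$-uniform matchings of size $t$ with no rainbow matching of size $t$ is $\Theta_r(t^r)$. The construction in \Cref{lemma:large} is in the spirit of their lower bound, and the sum of reciprocals in the proof of \Cref{lemma:disjoint} is adapted from their upper bound. Replacing a large sunflower by its kernel is a standard device, used for instance by Razborov \cite{raz}.

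\subsection{Large Sets}

When $w$ is large compared to $k$, the same observation gives a base that is exponential in $k$.

\begin{theorem}
\label{thm:large}
Let $k\ge3$, $h=\lfloor k/2\rfloor$ and $w\ge h$. Then
\[
\binom{2w-2h}{w-h}^{h}\le m_k(w),
\]
and consequently $\liminf_{w\to\infty}m_k(w)^{1/w}\ge2^{k-1}$. For every $w\ge1$,
\[
m_k(w)\le(k^k+k+1)^wf_k(w).
\]
\end{theorem}

The upper bound comes from streamlining the coloring argument of \cite{blowups}. For $k=3$ it replaces $54e^3>1000$ by $31$. The lower bound shows that an exponential loss in $k$ cannot be avoided.

\begin{corollary}
\label{cor:constant}
Let $\gamma_k$ be the least constant such that $m_k(w)\le\gamma_k^wf_k(w)$ for all $w\ge1$. Then
\[
2^{k-3}/k^3\le\gamma_k\le k^k+k+1 .
\]
\end{corollary}

Together, the two theorems determine $\log m_k(w)$ up to a factor $\log k$ over a very wide range.

\begin{corollary}
\label{cor:all}
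There are absolute constants $c,C>0$ such that, for $k\ge3$ and $4\le w\le2^{2^k}$,
\[
c\,w\min(k,w)\le\log m_k(w)\le C\,w\min(k,w)\log k .
\]
\end{corollary}

We have not been able to remove the factor $\log k$ here, or the extra factor $k$ in the last bound of \Cref{thm:main}.

\section{Main Technical Proofs}
\label{s2}

We begin with the lower bounds.

\begin{definition}
A \emph{$(t,r)$-detector} with label set $\Lambda$ consists of sets $P^j(\lambda)$ of size at most $r$, for $j\in[t]$ and $\lambda\in\Lambda$, with the following properties.
\begin{enumerate}[(a)]
\item For each $\lambda$, the sets $P^1(\lambda),\dots,P^t(\lambda)$ are pairwise disjoint.
\item If $P^1(\lambda_1),\dots,P^t(\lambda_t)$ are pairwise disjoint, then two of $\lambda_1,\dots,\lambda_t$ are equal.
\end{enumerate}
\end{definition}

The simplest example is the extremal configuration for the set-pairs inequality of Bollob\'as \cite{bol}. Let $\Lambda$ consist of the $r$-subsets of $[2r]$, and put $P^1(\lambda)=\lambda$ and $P^2(\lambda)=[2r]\setminus\lambda$. This is a $(2,r)$-detector with $\binom{2r}{r}$ labels. The next two lemmas turn detectors into systems and supply detectors with many more labels.

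\begin{lemma}
\label{lemma:amplify}
If there is a $(t,r)$-detector with label set $\Lambda$, and $t<k$ and $st\le k$, then $m_k^*(s+r)\ge|\Lambda|^s$.
\end{lemma}

\begin{lemma}
\label{lemma:large}
For all $r\ge2$ and $q\ge1$, there is a $(5q-3,r)$-detector with $q^{r+1}$ labels.
\end{lemma}

For the upper bounds, fix $k$ and $w$ and put $L=kw$. A $(k,w)$-system has \emph{type $(s,r)$}, where $s+r\le w$, if all its kernels have size $s$ and all its petals have size $r$. We will use the upper bound in \eqref{eq:er} in the following form: a family of distinct sets of size at most $r$, no $p+1$ of which form a sunflower, has at most $r!\,p^r$ members.

\begin{lemma}
\label{lemma:same}
Consider a $(k,w)$-system and a color $j$. The sets $S_i^j$ for $i\in I$ are distinct. If $L+1$ indices have the same kernel, then their sets of color $j$ do not form a sunflower.
\end{lemma}

\begin{lemma}
\label{lemma:disjoint}
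A system of type $(s,r)$ with $s\ge1$ whose kernels are pairwise disjoint has at most $k(r+1)\,r!\,(2L)^r$ tuples.
\end{lemma}

\begin{lemma}
\label{lemma:one}
A system of type $(1,r)$ has at most $k(kw^3)^{r+1}$ tuples.
\end{lemma}

The last two lemmas share some terminology. Given a system, call a set $C$ \emph{$j$-free} if, for every set $F$ disjoint from $C$ with $|F|\le L$, some $S_i^j$ is disjoint from $F$. Call an index $i$ \emph{$j$-rigid} if $P_i^j$ has no $j$-free subset.

\begin{lemma}
\label{lemma:complete}
In a $(k,w)$-system with nonempty kernels, there are no pairwise disjoint sets $Q_1,\dots,Q_k$ of size at most $w$ such that each $Q_j$ is either $j$-free or of the form $S_i^j$.
\end{lemma}

\subsection{Proof of \Cref{lemma:amplify}}

Choose $s$ disjoint groups of $t$ colors each. Give each group its own copy of the detector, on its own ground set, with the $t$ colors of the group playing the $t$ parts of the detector. The index set is $\Lambda^s$. For $\lambda=(\lambda^1,\dots,\lambda^s)$, let
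\[
K_\lambda=\{(g,\lambda^g):1\le g\le s\},
\]
where the pairs $(g,\lambda^g)$ are new elements. If color $j$ is in group $g$, let $S_\lambda^j$ be the union of $K_\lambda$ and the set that the $g$th copy assigns to color $j$ and label $\lambda^g$. If color $j$ is in no group, let $S_\lambda^j=K_\lambda$. All these sets have size at most $s+r$. By (a), $(S_\lambda^1,\dots,S_\lambda^k)$ is a sunflower with kernel $K_\lambda$, and the kernels are distinct.

Suppose that $(S_{\lambda_1}^1,\dots,S_{\lambda_k}^k)$ is a sunflower, and fix $g$. An element of the $g$th ground set lies in at most $t<k$ of these sets, and hence in at most one of them. By (b), two colors $a\ne b$ of group $g$ satisfy $\lambda_a^g=\lambda_b^g$. The element $(g,\lambda_a^g)$ then lies in two sets of the sunflower, so it lies in all of them. Thus $\lambda_1^g=\dots=\lambda_k^g$. Since $g$ was arbitrary, $\lambda_1=\dots=\lambda_k$. \qed

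\subsection{Proof of \Cref{lemma:large}}

The labels are the tuples $\lambda=(\rho,c_1,\dots,c_r)\in[q]^{r+1}$. The ground set consists of distinct elements
\[
a_{d,c},\ b_{d,c}\quad(d\in[r],\ c\in[q])
\qquad\text{and}\qquad
x_m,\ y_m,\ u_m,\ v_m\quad(m\in[q-1]).
\]
Since $r\ge2$, we can partition $[r]$ into three possibly empty sets $R_1,R_2,R_3$, each of size at most $r/2$. For $c\in[q]$, let $\sigma_c$ be the increasing bijection from $[q-1]$ to $[q]\setminus\{c\}$.

We name the $5q-3$ parts of the detector $A_j$ and $B_j$ for $j\in[q]$, and $G_{h,m}$ for $h\in[3]$ and $m\in[q-1]$. For the label $\lambda$, their sets are
\[
G_{h,m}(\lambda)=\bigl\{a_{d,\sigma_{c_d}(m)},\ b_{d,\sigma_{c_d}(m)}:d\in R_h\bigr\},
\]
\[
A_j(\lambda)=\begin{cases}
\{x_j,u_j\}&j<\rho,\\
\{a_{d,c_d}:d\in[r]\}&j=\rho,\\
\{x_{j-1},v_{j-1}\}&j>\rho,
\end{cases}
\qquad
B_j(\lambda)=\begin{cases}
\{y_j,v_j\}&j<\rho,\\
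\{b_{d,c_d}:d\in[r]\}&j=\rho,\\
\{y_{j-1},u_{j-1}\}&j>\rho.
\end{cases}
\]
Every set has size at most $r$. For a fixed $\lambda$, each element of the ground set is used exactly once, so (a) holds.

For (b), give every part a label, and suppose that the resulting sets are pairwise disjoint. Fix $d\in R_h$. Each of the $q-1$ parts $G_{h,m}$ occupies a pair $\{a_{d,c},b_{d,c}\}$, and the values of $c$ are distinct. Hence exactly one value $c_d^*\in[q]$ is left over.

Call $A_j$ \emph{active} if the first entry of its label is $j$. An active $A_j$ must avoid the occupied pairs, so its label is $(j,c_1^*,\dots,c_r^*)$. Two active parts would both contain $a_{1,c_1^*}$, so at most one $A_j$ is active. Each inactive $A_j$ contains one of the $q-1$ elements $x_m$, so at least one is active. Let $A_p$ be the active part.

We can now determine the sets of the inactive parts. If $A_1$ is inactive, it must use $x_1$. Inductively, for every $j<p$ the part $A_j$ cannot use $x_{j-1}$, so its set is $\{x_j,u_j\}$. Similarly, if $A_q$ is inactive, it must use $x_{q-1}$. By downward induction, for every $j>p$ the set of $A_j$ is $\{x_{j-1},v_{j-1}\}$.

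The same argument applies to the parts $B_j$. Exactly one of them, say $B_{p'}$, is active, and its label is $(p',c_1^*,\dots,c_r^*)$. The set of $B_j$ is $\{y_j,v_j\}$ for $j<p'$ and $\{y_{j-1},u_{j-1}\}$ for $j>p'$.

If $p<p'$, then $A_{p+1}$ and $B_p$ both contain $v_p$. If $p'<p$, then $A_{p'}$ and $B_{p'+1}$ both contain $u_{p'}$. Therefore $p=p'$, and $A_p$ and $B_p$ have the same label. \qed

\subsection{Proof of \Cref{lemma:same}}

If $S_i^j=S_{i'}^j$ with $i\ne i'$, then using the index $i'$ in color $j$ and the index $i$ in all other colors gives a forbidden sunflower.

Now suppose that $L+1$ indices have kernel $K$ and that their sets of color $j$ form a sunflower with kernel $C$. Let $i$ be one of these indices, and let $F=\bigcup_{l\ne j}P_i^l$. Then $|F|<L$, and $F$ is disjoint from $C$ because $C\subseteq S_i^j$. Each element of $F$ lies in at most one member of the sunflower. Hence one of the other $L$ indices, say $i'$, has $S_{i'}^j\cap F=\emptyset$. Then $S_{i'}^j\cap S_i^l=K$ for every $l\ne j$, and we again have a forbidden sunflower. \qed

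\subsection{Proof of \Cref{lemma:complete}}

Suppose that such sets exist. If $Q_j$ is $j$-free, apply the definition with $F=\bigcup_{l\ne j}Q_l$, and replace $Q_j$ by a set $S_i^j$ disjoint from $F$. The $k$ sets remain pairwise disjoint and of size at most $w$. Doing this one color at a time, we obtain pairwise disjoint sets $S_{i_1}^1,\dots,S_{i_k}^k$. They form a sunflower, so $i_1=\dots=i_k$. But then they all contain the nonempty set $K_{i_1}$, a contradiction. \qed

\subsection{Proof of \Cref{lemma:disjoint}}

Put $D=r!\,(2L)^r$. For each color $j$, let $\C_j$ consist of the inclusion-minimal $j$-free sets of size at most $r$, together with the petals $P_i^j$ of the $j$-rigid indices $i$. No member of $\C_j$ has a $j$-free proper subset.

We claim that $|\C_j|\le D$. Otherwise $2L+1$ distinct members of $\C_j$ form a sunflower. Its kernel $C$ is a proper subset of some member, so we get a contradiction by showing that $C$ is $j$-free. Let $F$ be disjoint from $C$, with $|F|\le L$. At least $L+1$ members of the sunflower are disjoint from $F$. If one of these is $j$-free, then some $S_i^j$ is disjoint from $F$. If none is, they are petals $P_i^j$ of $L+1$ distinct indices. The kernels of these indices are pairwise disjoint, so one of the kernels also misses $F$, and again some $S_i^j$ is disjoint from $F$. This proves the claim.

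Let $Y$ be the union of all members of $\C_1,\dots,\C_k$, so that $|Y|\le krD$. Let $I'$ be the set of indices whose kernels miss $Y$. As the kernels are pairwise disjoint, $|I'|\ge|I|-krD$. It therefore suffices to prove that $|I'|\le kD$. Suppose that $|I'|>kD$.

For a $j$-rigid index $i\in I'$, let $\mu_j(i)$ be the number of $i'\in I'$ with $P_{i'}^j=P_i^j$. All such $i'$ are $j$-rigid. Summing $1/\mu_j(i)$ over the $j$-rigid $i\in I'$ thus counts their distinct petals of color $j$, and there are at most $D$ of these. Summing also over $j$ and averaging, we find an index $i\in I'$ with
\[
\sum_{j\in J}\frac1{\mu_j(i)}<1,\qquad\text{where } J=\{j: i\text{ is $j$-rigid}\}.
\]
List the colors of $J$ in nondecreasing order of $\mu_j(i)$. The $t$th color $j$ in the list has $t/\mu_j(i)<1$. We can therefore greedily choose distinct indices $i_j\in I'$, for $j\in J$, such that $P_{i_j}^j=P_i^j$.

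For $j\in J$, put $Q_j=S_{i_j}^j=K_{i_j}\cup P_i^j$. For $j\notin J$, let $Q_j$ be a minimal $j$-free subset of $P_i^j$. The sets $P_i^j$ for $j\in J$ and $Q_j$ for $j\notin J$ are pairwise disjoint, since they lie in different petals of the $i$th tuple. Each belongs to the corresponding $\C_j$, so each is contained in $Y$. The kernels $K_{i_j}$ are pairwise disjoint and miss $Y$. Hence $Q_1,\dots,Q_k$ are pairwise disjoint, contradicting \Cref{lemma:complete}. \qed

\subsection{Proof of \Cref{lemma:one}}

Fix a color $j$ and put $p=(r+1)L$. The sets $S_i^j$ of the $j$-rigid indices are distinct by \Cref{lemma:same}, and have size $r+1$. We claim that no $p+1$ of them form a sunflower.

Suppose that some $p+1$ of them do, with kernel $C$. Since $p\ge L$, the set $C$ is $j$-free. By rigidity, $C$ is not contained in the petal $P_i^j$ of any of the $p+1$ indices, so it contains the one-element kernel $K_i$ of each. As $|C|\le r+1$, some $L+1$ of these indices have the same kernel. This contradicts \Cref{lemma:same}.

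Since $r+1\le w$, the number of $j$-rigid indices is at most
\[
(r+1)!\,\bigl((r+1)L\bigr)^{r+1}\le(kw^3)^{r+1}.
\]
Every index is $j$-rigid for some $j$. Otherwise its $k$ petals would contain pairwise disjoint free sets, one for each color, contradicting \Cref{lemma:complete}. A union bound over $j$ completes the proof. \qed

\subsection{Proof of \Cref{thm:main}}

For the lower bound, put $q=\lfloor k/(3w)\rfloor$, which we may assume is positive. Let $s=\lfloor(w+1)/2\rfloor$ and $r=w-s$. Since $w\ge4$, we have $r\ge2$ and $5s\le3w$. Thus $s(5q-3)<3wq\le k$, and \Cref{lemma:amplify,lemma:large} give
\[
m_k^*(w)\ge q^{s(r+1)}=q^{\alpha(w)}.
\]

For the upper bounds, let $a(s,r)$ be the largest size of a system of type $(s,r)$. Define $a^*(s,r)$ in the same way for systems with distinct kernels. Adding a new private element to a set $S_i^j$ changes no intersection between sets of different colors. Splitting a system according to kernel size and padding the petals therefore gives
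\[
m_k(w)\le\sum_{s=0}^wa(s,w-s),\qquad m_k^*(w)\le\sum_{s=0}^wa^*(s,w-s).
\]

Put $M=2kw^3$. In a system of type $(s,r)$ with $s\ge1$, take a maximal collection of indices with pairwise disjoint kernels. These indices form a system in their own right. By \Cref{lemma:disjoint}, the union of their kernels has size at most
\[
s\,k(r+1)\,r!\,(2L)^r\le kw^2(2kw^2)^r\le M^{r+1}.
\]
By maximality, this union meets every kernel. Some element therefore lies in at least a fraction $M^{-(r+1)}$ of the kernels. Keep only the corresponding tuples, and delete that element from their sets. The result is a system of type $(s-1,r)$, and its kernels are distinct if the original kernels were. Thus
\[
a(s,r)\le M^{r+1}a(s-1,r),\qquad a^*(s,r)\le M^{r+1}a^*(s-1,r).
\]

Since $a^*(0,r)=1$, we obtain $a^*(s,r)\le M^{s(r+1)}$. For $s\ge1$, stopping the first recursion at type $(1,r)$ and applying \Cref{lemma:one} gives $a(s,r)\le kM^{s(r+1)}$. In type $(0,w)$ all kernels coincide, so \Cref{lemma:same} gives $a(0,w)\le w!\,L^w\le M^w$. Finally, we have $s(w-s+1)\le\alpha(w)$ for all $s$, as well as $w\le\alpha(w)$ and $w+1\le2^{\alpha(w)}$. Summing over $s$ yields
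\[
m_k^*(w)\le(2M)^{\alpha(w)}\qquad\text{and}\qquad m_k(w)\le k(2M)^{\alpha(w)}. \qed
\]

\subsection{Proof of \Cref{thm:large}}

The lower bound follows from \Cref{lemma:amplify} with $s=h$, applied to the $(2,w-h)$-detector of complementary sets. Taking $w$th roots and letting $w\to\infty$ gives the limit $4^h\ge2^{k-1}$.

For the upper bound, put $z=1/(k+k^{1-k})$. Then
\[
1-kz=\frac{k^{-k}}{1+k^{-k}}\ge z^k
\qquad\text{and}\qquad
z^{-k}=k^k(1+k^{-k})^k\le k^k+k+1 .
\]
Given a $(k,w)$-system, independently assign each element of the ground set to one of the classes $X_0,X_1,\dots,X_k$. Use probability $z$ for each of $X_1,\dots,X_k$, and probability $1-kz$ for $X_0$. Keep the index $i$ if $K_i\subseteq X_0$ and $P_i^j\subseteq X_j$ for all $j$. If $|K_i|=s$, this happens with probability at least $z^{ks}z^{k(w-s)}=z^{kw}$. Some outcome therefore keeps at least $z^{kw}|I|$ indices.

For kept indices $i,i'$ and colors $a\ne b$, we have $S_i^a\cap S_{i'}^b=K_i\cap K_{i'}$. So the kernels of the kept indices are distinct, since otherwise $(i',i,\dots,i)$ would give a forbidden sunflower. For the same reason, no $k$ of these kernels form a sunflower. Hence $z^{kw}|I|<f_k(w)$. \qed

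\subsection{Proof of \Cref{cor:constant}}

The upper bound is part of \Cref{thm:large}. For the lower bound, take $w=k^2$, $h=\lfloor k/2\rfloor$ and $r=w-h$. Using $\binom{2r}{r}\ge4^r/(2r+1)$, we get
\[
\frac{\log_2m_k(w)}{w}\ge2h-\frac{2h^2}{k^2}-\frac{h\log_2(2k^2+1)}{k^2}\ge(k-1)-\frac12-1>k-3 .
\]
By \eqref{eq:er}, $f_k(w)\le(wk)^w=k^{3w}$. Therefore $\gamma_k\ge2^{k-3}/k^3$. \qed

\subsection{Proof of \Cref{cor:all}}

Put $s=\lfloor\min(k,w)/2\rfloor\ge\min(k,w)/3$ and $r=w-s\ge w/2$. The detector of complementary sets has $\binom{2r}{r}\ge2^r$ labels, so \Cref{lemma:amplify} gives $\log_2m_k(w)\ge w\min(k,w)/6$.

If $w\le k$, then \Cref{thm:main} gives $\log m_k(w)=O(w^2\log k)$. If $k<w\le2^{2^k}$, then \Cref{thm:large} and the bound $f_k(w)\le(Ck\log w)^w$ of \cite{bcw} give
\[
\log m_k(w)=O(kw\log k+w\log\log w)=O(kw\log k). \qed
\]

\section{Multicolor Sunflowers over a Bounded Alphabet}

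We finish with the vector problem, which is the setting of \cite{bhl}. Here $k$ vectors in $[D]^n$ form a sunflower if, in each coordinate, their entries are all equal or all distinct. Buci\'c, He, and Lee \cite{bhl} proved that a subset of $[D]^n$ with no sunflower of $k$ distinct vectors has size at most
\[
\bigl((2k)^{2/(k-1)}D^{1-1/(k-1)}\bigr)^n .
\]
Their proof decomposes a tensor that detects sunflowers into slices. Combined with Tao's slice rank lemma \cite{tao}, the decomposition bounds multicolor systems of vectors as well, with an extra factor $k-1$. When $D$ is about $k^3$, this saves $\Omega(1/k)$ in the exponent of $D$. For multicolor systems, that saving is best possible up to a factor $O(\log k)$.

\begin{theorem}
Let $k\ge3$, $h=\lfloor k/2\rfloor$ and $D=2^d\ge k$, and let $n$ be a positive multiple of $h+d$. There is a list of $D^{(1-d/(h+d))n}$ $k$-tuples $(v_i^1,\dots,v_i^k)$ of vectors in $[D]^n$ such that $(v_{i_1}^1,\dots,v_{i_k}^k)$ is a sunflower if and only if $i_1=\dots=i_k$.
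\end{theorem}

\begin{proof}
Write $n=\ell(h+d)$, and identify $[D]^\ell$ with $\{0,1\}^{d\ell}$. An index is a tuple $(z^1,\dots,z^h)$ with each $z^g\in[D]^\ell$, so there are $D^{h\ell}$ indices, as required. In every color, the first $h\ell$ coordinates list the blocks $z^1,\dots,z^h$. For $u\in[d\ell]$, let $z^g_u$ be the $u$th bit of $z^g$. In the $u$th of the remaining coordinates, color $2g-1$ has entry $2g-1+z_u^g$ and color $2g$ has entry $2g-z_u^g$. If $k$ is odd, color $k$ has entry $k$ in all of these coordinates. For a single index, the first $h\ell$ coordinates are constant and the others have distinct entries, so the $k$ vectors form a sunflower.

Conversely, suppose that a choice of indices gives a sunflower. Colors $1$ and $3$ never agree in the last $d\ell$ coordinates, so each of these coordinates has $k$ distinct entries. This forces colors $2g-1$ and $2g$ to use the same $z^g$. Every coordinate of the $g$th block then has two equal entries, so all $k$ colors use the same $z^g$. This holds for every $g$, so the $k$ indices coincide.
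\end{proof}

\end{document}
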